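\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Fractional colouring of graphs with a forbidden clique\\ and a forbidden minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed and Seymour proved that graphs with no $K_t$ minor have fractional chromatic number less than $2t$. In 2019, Dvo\v{r}\'ak and Yepremyan asked whether for triangle-free graphs this can be improved to $t^{1-\eps}$ for some $\eps>0$. The same question has a positive answer for the Hall ratio and a negative one for the chromatic number. We answer it affirmatively and find the optimal exponent for every forbidden clique. For $s\ge 3$, the largest fractional chromatic number of a $K_s$-free graph with no $K_t$ minor is $t^{1-\frac{1}{3\cdot 2^{s-3}}}$ up to a polylogarithmic factor. In particular, it is $t^{2/3+o(1)}$ for triangle-free graphs. We also show that for $K_s$-free graphs of treewidth $t$ the answer is $t^{1-2^{2-s}}$ up to an absolute constant factor.
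\end{abstract}

\section{Introduction}

The \emph{fractional chromatic number} $\chi_f(G)$ of a graph $G$ is the least real number $k$ for which some random independent set of $G$ contains every vertex with probability at least $1/k$. By linear programming duality, it is also the least $k$ such that, for any non-negative weights on the vertices, some independent set carries a $1/k$ fraction of the total weight. If only the weights $0$ and $1$ are allowed, one obtains the \emph{Hall ratio} $\rho(G)$, which is the maximum of $|H|/\alpha(H)$ over non-empty induced subgraphs $H$ of $G$. Thus $\rho(G)\le \chi_f(G)\le\chi(G)$.

Much of the work on these parameters in minor-closed classes has been driven by Hadwiger's conjecture from 1943, according to which graphs with no $K_t$ minor are $(t-1)$-colourable. Reed and Seymour \cite{RS} showed in 1998 that such graphs have $\chi_f(G)\le 2(t-1)$, and Norin and Steiner \cite{NS} recently obtained a linear bound for the chromatic number as well. Counterexamples to the conjecture itself, and even to its fractional version, have been announced in \cite{OAI}. They have independence number at most two and so contain large cliques.

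In this paper we ask how much one gains by also forbidding a clique $K_s$ as a subgraph. For the chromatic number the gain is at most a constant factor. Indeed, Dvo\v{r}\'ak and Kawarabayashi \cite{DK} constructed triangle-free graphs of treewidth $t$, and hence with no $K_{t+2}$ minor, whose chromatic number exceeds $t/2$. For the Hall ratio the gain is a power of $t$. Answering a question of Norin, Dvo\v{r}\'ak and Yepremyan \cite{DY} proved that triangle-free graphs with no $K_t$ minor have $\rho(G)\le t^{1-1/26+o(1)}$. Buci\'c, Fox and Sudakov \cite{BFS} improved this and extended it to $K_s$-free graphs, for which they obtained $\rho(G)\le t^{1-\frac{1}{10(s-2)}+o(1)}$.

This leaves the parameter in the middle. Dvo\v{r}\'ak and Yepremyan \cite[Question 1]{DY} asked whether there is an $\eps>0$ such that, for large $t$, every triangle-free graph with no $K_t$ minor has $\chi_f(G)\le t^{1-\eps}$. The arguments of \cite{BFS,DY} discard the vertices of large degree, which is not possible when these carry most of the weight. There is also no general way of passing from $\rho$ to $\chi_f$, since Dvo\v{r}\'ak, Ossona de Mendez and Wu \cite{DOW} found graphs of bounded Hall ratio and unbounded fractional chromatic number.

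To our knowledge, the best bound so far was $O(t/\sqrt{\log t})$. It follows from Martinsson's theorem \cite{Mar} that triangle-free $d$-degenerate graphs have $\chi_f(G)=O(d/\log d)$. For $s\ge4$ degeneracy alone does not even improve on the bound of Reed and Seymour, as Brada\v{c}, Fox, Steiner, Sudakov and Zhang \cite{BFSSZ} constructed $K_4$-free $d$-degenerate graphs with $\chi_f(G)=\Omega(d/\log\log d)$. We answer the question of Dvo\v{r}\'ak and Yepremyan and determine the correct exponent for every $s$.

\begin{theorem}\label{thm:main}
There is a $t_0$ such that the following holds for all integers $t\ge t_0$ and $s\ge3$, with $\eps_s=\frac{1}{3\cdot2^{s-3}}$. Every $K_s$-free graph $G$ with no $K_t$ minor satisfies
\[
\chi_f(G)\le t^{1-\eps_s}(\log t)^{19},
\]
and there is such a graph with $\chi_f(G)\ge t^{1-\eps_s}/\log t$.
\end{theorem}

Note that $\eps_s$ decays exponentially, so the saving of order $1/s$ in the exponent obtained in \cite{BFS} does not carry over to weighted graphs.

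The corresponding problem for graphs of treewidth $t$ was studied by Bradshaw \cite{Bra}. He showed that the answer is $(1+o(1))t$ if cliques of size $(t+1)/2$ are allowed, and his upper bound exceeds $t$ for every clique number. For triangle-free graphs, Martinsson's theorem gives $O(t/\log t)$. Our method solves this problem up to a constant factor for all clique numbers.

\begin{theorem}\label{thm:tw}
There are absolute constants $c,C>0$ such that for all integers $t\ge1$ and $s\ge2$, every $K_s$-free graph $G$ of treewidth at most $t$ satisfies $\chi_f(G)\le Ct^{1-2^{2-s}}$, and there is such a graph with $\chi_f(G)\ge ct^{1-2^{2-s}}$.
\end{theorem}

\subsection*{Method}
We start from the random star decomposition of Buci\'c, Fox and Sudakov \cite{BFS}, which builds on \cite{DY,KO}. They choose a random set of red vertices and attach the other vertices to red neighbours. An edge between leaves of two stars then corresponds to a path of length three between their centres. By finding many such paths they show that contracting the stars gives a dense minor. We use the same correspondence in the opposite direction: if few pairs of centres are joined by such paths, then the stars can be coloured separately. Given an ordering of the vertices, we proceed as follows.
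\begin{enumerate}
\item We choose a sparse random set of red vertices. A vertex may only join the star of a red vertex which is among its \emph{first $k$} neighbours.
\item The leaves of each star span a $K_{s-1}$-free graph, in which we choose a random independent set by induction.
\item We take the union of these sets and remove all conflicts.
\end{enumerate}
Because of the restriction in the first step, all but $k$ edges per vertex give rise only to paths whose internal vertices come later than both endvertices. In a graph of bounded treewidth few pairs are joined by such paths. In a weighted graph with no $K_t$ minor we order the vertices by decreasing weight, and show that the paths we need are under similar control in a subgraph of large weight.

Colouring neighbourhoods recursively is an idea of Wigderson \cite{Wig}, and neighbourhoods of randomly chosen earlier vertices were used for on-line colouring by Vishwanathan \cite{Vis}.

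\medskip
\textbf{Notation:} We write $|G|$ for the number of vertices of $G$, $e(G)$ for its number of edges and $N(x)$ for the neighbourhood of a vertex $x$. A $3$-path is a path with three edges. Given weights $w\colon V(G)\to[0,\infty)$, we write $w(S)$ for the total weight of a set or graph $S$ and $\alpha_w(G)$ for the largest weight of an independent set. So $\chi_f(G)$ is the maximum of $w(G)/\alpha_w(G)$ over non-zero $w$. Logarithms are natural unless a base is given. All implicit constants are absolute, and ``$t$ is large'' means that $t$ exceeds an absolute constant. We do not optimise powers of $\log t$.

\section{The random star process and an example}

We use two classical results about minors. The first is due to Kostochka \cite{Kos} and Thomason \cite{Tho}, and the second to Alon, Seymour and Thomas \cite{AST}.

\begin{thm}\label{thm:KT}
For every $t\ge2$ there is a positive integer $d=d(t)=O(t\sqrt{\log t})$ such that every graph $G$ with no $K_t$ minor has $e(G)\le d|G|$.
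\end{thm}

\begin{thm}\label{thm:AST}
Every $n$-vertex graph with no $K_t$ minor has a set of at most $t^{3/2}\sqrt n$ vertices whose deletion leaves components with at most $2n/3$ vertices each.
\end{thm}

We need the latter in the following standard form.

\begin{cor}\label{cor:pieces}
Every $n$-vertex graph with no $K_t$ minor has a set of at most $n/4$ vertices whose deletion leaves components with at most $h=576t^3$ vertices each.
\end{cor}
\begin{proof}
As long as there is a component $H$ with $|H|>h$, apply Theorem~\ref{thm:AST} to it and charge $t^{3/2}/\sqrt{|H|}$ to each of its vertices. The number of deleted vertices is at most the total charge, and each vertex is charged at most $t^{3/2}h^{-1/2}\sum_{i\ge0}(2/3)^{i/2}\le 6/24$.
\end{proof}

We now analyse the process from the Introduction. Let $G$ be a graph with a linear order $<$ on its vertices, let $k$ be a positive integer, and let $U$ be a set of vertices each of which has at least $k$ earlier neighbours in $G$. For $v\in U$ let $L(v)$ consist of the first $k$ neighbours of $v$ in $G$. We call a $3$-path $xvuy$ \emph{relevant} if
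\[
u,v\in U,\qquad u<v,\qquad u\notin L(v),\qquad x\in L(v),\qquad y\in L(u).
\]
In a relevant path we have $y<u<v$. Since $x$ is among the first $k$ neighbours of $v$ and $u$ is not, we also have $x<u$.

\begin{lem}\label{lem:stars}
Let $G,k,U$ be as above and let $m\ge1$ be such that $\chi_f(G[N(x)])\le m$ for every vertex $x$. Suppose that $F$ is a graph on $V(G)$ in which every vertex has at most $\Delta$ earlier neighbours and the endvertices of every relevant path are adjacent. Then
\[
\chi_f(G[U])\le 4\left(k+m+\frac{\Delta m}{k}\right).
\]
\end{lem}
\begin{proof}
Let $p=\frac{1}{2(k+\Delta+k^2/m)}$ and make each vertex red with probability $p$. For each vertex $x$ choose a random independent set $I_x\subseteq N(x)$ which contains each neighbour of $x$ with probability exactly $1/m$. Such a set is obtained by deleting vertices at random from one given by $\chi_f(G[N(x)])\le m$. All colours and all sets $I_x$ are chosen independently.

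Say that $x$ \emph{claims} $v\in U$ if $x\in L(v)$, $x$ is red and $v\in I_x$. Say that $x$ \emph{selects} $v$ if it claims $v$ and
\begin{enumerate}
\item[(i)] no other vertex of $L(v)$ is red,
\item[(ii)] no earlier neighbour of $x$ in $F$ is red, and
\item[(iii)] no vertex of $L(v)\cap U$ is claimed by any vertex.
\end{enumerate}

The selected vertices form an independent set. Indeed, suppose that $u<v$ are adjacent, $x$ selects $v$ and $y$ selects $u$. By (iii) we have $u\notin L(v)$, and $x\neq y$ since $I_x$ is independent. Hence $xvuy$ is a relevant path and $xy\in E(F)$. As $x$ and $y$ are both red, the later of them violates (ii).

Now fix $v\in U$ and $x\in L(v)$. Condition on the event that $x$ claims $v$, which has probability $p/m$. Then (i) fails with probability at most $kp$ and (ii) fails with probability at most $\Delta p$. For (iii), consider the at most $k^2$ pairs $(u,y)$ with $u\in L(v)\cap U$ and $y\in L(u)$. If $y=x$ then $y$ does not claim $u$, because $u$ is adjacent to $v\in I_x$. If $y\ne x$ then $y$ claims $u$ with conditional probability $p/m$. So (i)--(iii) all hold with conditional probability at least $1-p(k+\Delta+k^2/m)=1/2$.

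By (i), at most one vertex selects $v$. Summing over $x\in L(v)$, we find that $v$ is selected with probability at least $\frac{kp}{2m}=\frac{1}{4(m+\Delta m/k+k)}$.
\end{proof}

\subsection{Graphs of bounded treewidth}
For graphs of bounded treewidth the definition supplies both the order and the graph $F$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tw}]
We prove the bound with $C=324$ by induction on $s$. For $s=2$ the graph has no edges, so let $s\ge3$. As $G$ has treewidth at most $t$, it is a spanning subgraph of a graph $F$ whose vertices can be ordered so that the earlier neighbours of each vertex form a clique of size at most $t$. In particular $G$ is $(t+1)$-colourable, so each neighbourhood in $G$ is $t$-colourable. Each neighbourhood is also $K_{s-1}$-free, so its fractional chromatic number is at most $m=\min\{t,324t^{1-2^{3-s}}\}$.

Let $k=\lceil\sqrt{tm}\,\rceil$ and let $U$ be the set of all vertices with at least $k$ earlier neighbours in $G$. Consider a relevant path $xvuy$. Both $x$ and $u$ are earlier neighbours of $v$, so $xu\in E(F)$. Hence both $x$ and $y$ are earlier neighbours of $u$ in $F$, so $xy\in E(F)$. Thus Lemma~\ref{lem:stars} applies with $\Delta=t$. Since $G-U$ can be coloured greedily with $k$ colours,
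\[
\chi_f(G)\le k+4\left(k+m+\frac{tm}{k}\right)\le 18\sqrt{tm}\le 324\,t^{1-2^{2-s}},
\]
where we used $k\le2\sqrt{tm}$ and $m\le\sqrt{tm}$.
\end{proof}

\section{\texorpdfstring{$K_t$}{Kt}-minor-free graphs}

In this section we prove the upper bound in Theorem~\ref{thm:main}. Throughout, $t$ is large, $\lambda=\log t$, and $d$ and $h$ are as in Theorem~\ref{thm:KT} and Corollary~\ref{cor:pieces}. In particular, $8d<\lambda t$. The main step is the following inequality, which holds whether or not $G$ has large cliques.

\begin{thm}\label{thm:reduction}
Let $G$ be a graph with no $K_t$ minor and let $m\ge1$ be such that $\chi_f(G[N(x)])\le m$ for every vertex $x$. Then
\[
\chi_f(G)\le O(\lambda)\cdot\bigl(\rho(G)+\sqrt{dm}\bigr).
\]
\end{thm}

To find a graph $F$ for Lemma~\ref{lem:stars}, we split the vertices into levels of very different weights. A maximal family of disjoint short paths, joining heavy vertices through lighter ones, forms a minor. So it has few members and we can afford to delete their internal vertices. After that, only pairs which are adjacent in this minor can be joined by such a path. This step is in the spirit of the closure lemma for sparse graphs of Drange et al.\ \cite{Dra}.

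\begin{lem}\label{lem:levels}
Let $G$ be a graph with no $K_t$ minor and let $w$ be a non-zero weighting of its vertices. Then there are disjoint sets $V_1,\dots,V_a\subseteq V(G)$, positive numbers $w_1,\dots,w_a$ and a graph $F$ on $V'=V_1\cup\dots\cup V_a$ with the following properties, where $\ell(v)=j$ denotes the level of $v\in V_j$.
\begin{enumerate}
\item[(a)] We have $w(v)\ge w_{\ell(v)}$ for all $v\in V'$, and $\sum_j w_j|V_j|=\Omega(w(G)/\lambda)$.
\item[(b)] In $F$, every vertex of $V_j$ has at most $34d$ neighbours in $V_1\cup\dots\cup V_j$.
\item[(c)] If $xvuy$ is a path in $G[V']$ with $\ell(x)<\ell(v)$, $\ell(y)<\ell(u)$ and $\ell(x)\le\ell(u)\le\ell(v)$, then $xy\in E(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b=O(\lambda)$ be the least integer with $\Lambda:=2^b\ge32(d+h)$. Discard the vertices of weight zero and round the other weights down to integer powers of two. Split the vertices according to the residue modulo $b$ of the exponent, and keep only the heaviest class. Let $w_1>\dots>w_a$ be the rounded weights which occur in it, and let $T_j$ be the set of vertices of rounded weight $w_j$. Then $w_{j+1}\le w_j/\Lambda$ and $W:=\sum_jw_j|T_j|\ge w(G)/(2b)$. In the rest of the proof, weight means rounded weight.

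Put $X_j=T_1\cup\dots\cup T_j$, with $X_0=\emptyset$ and $w_{a+1}=0$. Since the weights decrease geometrically,
\begin{equation}\label{eq:sums}
\sum_{j=1}^a w_j|X_j|=\sum_{i=1}^a|T_i|\sum_{j\ge i}w_j\le2W
\qquad\text{and}\qquad
\sum_{j=1}^a w_{j+1}|X_j|\le\frac{2W}{\Lambda}.
\end{equation}

A \emph{$j$-link} is a path of length $1$, $2$ or $3$ in $G[X_a]$ with both endvertices in $X_j$ and no internal vertex in $X_j$. For each $j$ take a maximal family $\mathcal P_j$ of $j$-links, no two of which share an internal vertex or have the same pair of endvertices. Let $F_j$ be the graph on $X_j$ whose edges are these pairs. Then $F_j$ is a minor of $G$, so it has no $K_t$ minor and $|\mathcal P_j|=e(F_j)\le d|X_j|$. For every $j$ we delete the following four sets of vertices.
\begin{enumerate}
\item The internal vertices of the paths in $\mathcal P_j$. There are at most $2d|X_j|$ of them, each of weight at most $w_{j+1}$.
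\item The vertices of $T_j$ whose degree in $F_j$ exceeds $32d$. There are at most $|X_j|/16$ of them.
\item A set $Z_j$ of at most $|T_j|/4$ vertices of $T_j$ such that every component of $F_j[T_j\setminus Z_j]$ has at most $h$ vertices, as given by Corollary~\ref{cor:pieces}. We call these components \emph{clusters}.
\item The clusters in $T_j$ which have more than $2d$ neighbours in $X_{j-1}$ in the graph $F_j$. Suppose there are $\beta$ of them. Contracting each to a vertex gives a minor of $F_j$ with $\beta+|X_{j-1}|$ vertices and at least $2d\beta$ edges. So $\beta\le|X_{j-1}|$ by Theorem~\ref{thm:KT}, and we delete at most $h|X_{j-1}|$ vertices of $T_j$.
\end{enumerate}
By \eqref{eq:sums}, the total weight deleted is at most
\[
\frac{4dW}{\Lambda}+\frac W8+\frac W4+\frac{2hW}{\Lambda}\le\frac W2.
\]
So (a) holds if $V_j$ is the set of surviving vertices of $T_j$.

To define $F$, join each $x\in V_j$ to its surviving neighbours in $F_j$, and to every surviving vertex of $X_{j-1}$ which has an $F_j$-neighbour in the cluster of $x$. Edges of $F$ inside $V_j$ belong to $F_j$, so these are all the neighbours of $x$ in $V_1\cup\dots\cup V_j$. By the second and fourth deletions there are at most $32d+2d$ of them, which proves (b).

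For (c), note that if no internal vertex of a $j$-link has been deleted, then its endvertices are adjacent in $F_j$, since otherwise we could add it to $\mathcal P_j$. Let $xvuy$ be as in (c). Suppose first that $\ell(x)<\ell(u)$ and put $j=\max\{\ell(x),\ell(y)\}$. Then $j<\ell(u)\le\ell(v)$, so the path is a $j$-link. Hence $xy$ is an edge of $F_j$ with an end in $V_j$, and so an edge of $F$. Suppose next that $\ell(x)=\ell(u)=j$. Then $xvu$ is a $j$-link, so $xu\in E(F_j)$ and $u$ lies in the cluster of $x$. The edge $uy$ is also a $j$-link, so $y\in X_{j-1}$ has an $F_j$-neighbour in this cluster. Again $xy\in E(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
As $G$ is $(2d+1)$-colourable, we may assume that $m\le3d$. Let $w$ be a non-zero weighting, apply Lemma~\ref{lem:levels} and put $w'(v)=w_{\ell(v)}\le w(v)$ for $v\in V'$. By (a), it suffices to show that $w'(V')=O(\rho(G)+\sqrt{dm})\cdot\alpha_w(G)$.

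Order $G'=G[V']$ by increasing level, and arbitrarily within each level. Let $k=\lceil\sqrt{dm}\,\rceil$ and let $U$ be the set of vertices of $G'$ with at least $k$ neighbours in strictly earlier levels. For $v\in U$ the set $L(v)$, defined in $G'$, lies in levels strictly earlier than that of $v$. Since a relevant path $xvuy$ also has $x<u<v$, it satisfies the conditions of (c). By (b), we may apply Lemma~\ref{lem:stars} with $\Delta=34d$, which gives $\chi_f(G[U])=O(\sqrt{dm})$. Hence $w'(U)=O(\sqrt{dm})\cdot\alpha_w(G)$.

For the other vertices, let $K=\lceil\rho(G)\rceil+2k$. In each level, at least half of $V_j\setminus U$ can be covered by $K$ disjoint independent subsets, some possibly empty. Indeed, while more than half is uncovered, the uncovered part has an independent set of size at least $|V_j\setminus U|/(2\rho(G))$. Choose one of these $K$ sets uniformly at random, independently for each level. Then discard every chosen vertex which has a chosen neighbour in an earlier level. What remains is an independent set, and it contains each covered vertex with probability at least $\frac1K(1-\frac kK)\ge\frac1{2K}$. As $w'$ is constant on levels, we obtain $w'(V'\setminus U)\le4K\alpha_w(G)$. Adding the two estimates completes the proof.
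\end{proof}

Theorem~\ref{thm:reduction} and the bound on $\rho(G)$ from \cite{BFS} already answer the question of Dvo\v{r}\'ak and Yepremyan. For the optimal exponent we need a better estimate of the Hall ratio, which comes from the next lemma. Its proof adapts known ways of building minors in graphs without sparse cuts. The ball growing goes back to Plotkin, Rao and Smith \cite{PRS}, and branch sets with large neighbourhoods were used by Krivelevich and Nenadov \cite{KN}. Two families of branch sets, where the neighbourhoods of the first have bounded overlap and are hit by the second, appear in work of Li, Xu and Zhou \cite{LXZ}. The results of \cite{KN,LXZ} require edge expansion proportional to the maximum degree, which we do not have, so we give a full proof.

\begin{lem}\label{lem:components}
Let $D$ be an integer with $\sqrt t\le D\le t$. Every $n$-vertex graph with no $K_t$ minor has an induced subgraph on at least $n/4$ vertices in which each component has maximum degree less than $D$ or has at most $\lambda^{17}t^2/D$ vertices.
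\end{lem}
\begin{proof}
By Corollary~\ref{cor:pieces}, after deleting at most $n/4$ vertices all components have at most $h$ vertices. Call a connected graph $H$ \emph{breakable} if it has a set of at most $2|H|/\lambda^2$ vertices whose deletion leaves components with at most $0.995|H|$ vertices each. While there is a breakable component, delete such a set from it. Each vertex lies in $O(\log h)=O(\lambda)$ of the graphs we break, so this deletes $O(n/\lambda)\le n/4$ further vertices.

Let $H$ be a remaining component with $N=|H|>\lambda^{17}t^2/D$. Let $H_0$ be an edge-maximal spanning subgraph of $H$ with maximum degree at most $D$. We will show that $e(H_0)<DN/8$. Then at most $N/4$ vertices have degree $D$ in $H_0$. By maximality, every edge of $H$ between the other vertices belongs to $H_0$, so they induce a graph of maximum degree less than $D$. Deleting the vertices of degree $D$ in $H_0$, for each such $H$, proves the lemma.

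So suppose that $e(H_0)\ge DN/8$. We build a minor of $H$ which contradicts Theorem~\ref{thm:KT}. Put
\[
\sigma=\lfloor\sqrt{ND}\rfloor,\qquad r=\lfloor\sigma/\lambda^7\rfloor,\qquad q=\lceil10\sqrt{N/D}\,\rceil,\qquad\kappa=\lceil50r\sigma/N\rceil.
\]
Since $ND>\lambda^{17}t^2$ we have $r\ge\lambda t>8d$, and since $N>\lambda^{17}D$ we have $\sigma\le N/100$. Also $r\sigma/N\ge D/(8\lambda^7)\ge1$, so $\kappa\le100r\sigma/N$.

\begin{claim}\label{cl:ball}
For every set $W$ of at most $N/\lambda^2$ vertices of $H$ there is a set $Y\subseteq V(H)\setminus W$ with $|Y|>0.995N$ such that any $q$ or fewer vertices of $Y$ lie in a connected subgraph of $H[Y]$ with at most $q\lambda^4$ vertices.
\end{claim}
\begin{proof}
Pick a vertex of $H-W$ and let $B$ be the smallest ball around it in this graph which has at most $|B|/\lambda^2$ neighbours outside $B$. Remove $B$ and these neighbours, and repeat in the remaining graph until it is empty. A ball of radius $R$ obtained in this way has $(1+\lambda^{-2})^R\le N\le h$, so $R=O(\lambda^3)$ and $R+1\le\lambda^4$. The set $W$ and the removed neighbours together have at most $2N/\lambda^2$ vertices, and after deleting them from $H$ the components are exactly the balls. As $H$ is not breakable, some ball $Y$ has more than $0.995N$ vertices. Given at most $q$ vertices of $Y$, join each to the centre by a shortest path in $H[Y]$.
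\end{proof}

We construct disjoint connected sets $A_1,\dots,A_r,B_1,\dots,B_r$ in this order, each of size at most $q\lambda^4$. Their total size is at most $2rq\lambda^4\le22N/\lambda^3\le N/\lambda^2$. So at each step we can apply Claim~\ref{cl:ball}, with $W$ the union of the sets found so far, to obtain a set $Y$. We then choose at most $q$ \emph{terminals} in $Y$, and take as the next set a connected set containing them given by the claim.

\begin{claim}\label{cl:A}
We can choose $A_1,\dots,A_r$ and sets $Q_1,\dots,Q_r$ of size $\sigma$ such that every vertex of $Q_i$ has a neighbour in $A_i$, and no vertex lies in more than $\kappa$ of the sets $Q_i$.
\end{claim}
\begin{proof}
At step $i$ let $S$ be the set of vertices lying in $\kappa$ of the sets $Q_1,\dots,Q_{i-1}$, so that $|S|\le r\sigma/\kappa\le N/50$. Start with $Q_i=\emptyset$. While $|Q_i|<\sigma$, the set $Y\setminus(S\cup Q_i)$ misses at most $0.035N$ vertices of $H$, and so spans at least $DN/8-0.035DN=0.09DN$ edges of $H_0$. Hence one of its vertices has at least $D/10$ neighbours in it. Make this vertex a terminal and add these neighbours to $Q_i$, stopping as soon as $|Q_i|=\sigma$. This uses at most $\lceil10\sigma/D\rceil\le q$ terminals.
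\end{proof}

\begin{claim}\label{cl:B}
We can choose each $B_j$ so that it meets at least $r/4$ of the sets $Q_i$.
\end{claim}
\begin{proof}
For the current set $Y$ we have $\sum_i|Q_i\setminus Y|\le\kappa N/200\le r\sigma/2$. While the terminals meet fewer than $r/4$ of the sets $Q_i$, the sum of $|Q_i\cap Y|$ over the sets not yet met is therefore at least $r\sigma/4$. So some vertex of $Y$ lies in at least $r\sigma/(4N)$ of these sets, and we make it a terminal. This stops after at most $\lceil N/\sigma\rceil\le q$ steps.
\end{proof}

If $B_j$ meets $Q_i$ then there is an edge between $B_j$ and $A_i$. Contracting our sets thus gives a minor with $2r$ vertices and at least $r^2/4>2rd$ edges, a contradiction.
\end{proof}

\begin{cor}\label{cor:hall}
For $s\ge3$, every $K_s$-free graph $G$ with no $K_t$ minor has $\rho(G)\le8\lambda^{17}t^{1-\frac1{2s-3}}$.
\end{cor}
\begin{proof}
Let $M=t^{\frac{2s-4}{2s-3}}$ and apply Lemma~\ref{lem:components}, with $D=\lceil M\rceil$, to any induced subgraph of $G$. It suffices to show that each resulting component $H$ has $|H|/\alpha(H)\le2\lambda^{17}M$. This is clear if $H$ has maximum degree less than $D$. Otherwise $|H|\le\lambda^{17}t^{\frac{2s-2}{2s-3}}$. The Erd\H{o}s--Szekeres bound on Ramsey numbers \cite{ES} gives $|H|<\binom{\alpha(H)+s-1}{s-1}\le(2\alpha(H))^{s-1}$, and so $|H|/\alpha(H)\le2|H|^{\frac{s-2}{s-1}}\le2\lambda^{17}M$.
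\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We use induction on $s$. Since $2s-3\le3\cdot2^{s-3}$, Corollary~\ref{cor:hall} gives $\rho(G)\le8\lambda^{17}t^{1-\eps_s}$. Every neighbourhood in $G$ has fractional chromatic number at most $m=\lambda^{19}t^{1-2\eps_s}$. For $s=3$ this holds because neighbourhoods are independent, and for $s\ge4$ it is the induction hypothesis, as $\eps_{s-1}=2\eps_s$. Since $d\le\lambda t$, Theorem~\ref{thm:reduction} gives
\[
\chi_f(G)\le O(\lambda)\cdot(8\lambda^{17}+\lambda^{10})\,t^{1-\eps_s}\le\lambda^{19}t^{1-\eps_s}.\qedhere
\]
\end{proof}

\section{Lower bounds}

Both upper bounds come from a recursion which passes from $m$ to about $\sqrt{tm}$ when $s$ increases by one. We now show that this recursion is tight. In this section $\pi(G)$ denotes either the treewidth of $G$ or the order of its largest clique minor. We only use three standard properties which these parameters share. They do not increase when passing to a subgraph, they increase by at most one when a vertex is added, and gluing two graphs along a clique (possibly empty) gives the larger of their two values.

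Our construction is a recursion on graphs with distinguished independent sets, called probes, in the style of Burling \cite{Bur}. Weighted versions of Burling's graphs were used by Walczak \cite{Wal}. As in \cite{Bra,DK}, we keep track of $\pi$ through a supergraph.

\begin{lem}\label{lem:construction}
Let $s\ge3$ and $m,J\ge1$ be integers, and let $H$ be a $K_{s-1}$-free graph with $\chi_f(H)\ge m$. Then there is a $K_s$-free graph $G$ with $\pi(G)\le\pi(H)+Jm$ and $\chi_f(G)\ge m\sqrt J/12$.
\end{lem}
\begin{proof}
Each graph $X$ which we construct comes with a supergraph $X^+$ on the same vertex set and with a random set of vertices. The possible values of this set are called \emph{probes}. Every probe will be independent in $X$ and a clique in $X^+$. We call the edges of $X^+$ which are not in $X$ \emph{virtual}.

As $\chi_f(H)\ge m$, there is a probability distribution $\nu$ on $V(H)$ under which every independent set has measure at most $1/m$. Let $A_1=A_1^+=H$, with random probe $\{v\}$ where $v\sim\nu$. To form $A_{i+1}$, take a copy of $H$ and, for each of its vertices $v$, a new copy of $A_i$ completely joined to $v$ by virtual edges. The random probe consists of a vertex $v\sim\nu$ together with a random probe of its copy of $A_i$. Let $A=A_m$. Then $A$ is a disjoint union of copies of $H$, its probes have size $m$, and $\pi(A^+)\le\pi(H)+m$.

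Let $I$ be an independent set of $A$ and let $R$ be a random probe, whose vertices we reveal one at a time. Given the previous ones, each lies in $I$ with probability at most $1/m$. Conditioning on the first which does, we see that
\begin{equation}\label{eq:probe}
\E|R\cap I|\le2\,\P(R\cap I\ne\emptyset).
\end{equation}

Let $B_0$ be the graph with no vertices, whose probe is empty. For $j\ge1$ we build $B_j$ as follows.
\begin{enumerate}
\item Take a copy of $B_{j-1}$, called the \emph{first copy}.
\item For each probe $P$ of the first copy, add a copy $A^P$ of $A$ and join it completely to $P$ by ordinary edges.
\item For each such $P$ and each probe $R$ of $A^P$, add a copy $B^{P,R}$ of $B_{j-1}$ and join it completely to $R$ by virtual edges.
\end{enumerate}
To generate the random probe of $B_j$, take a random probe $P$ of the first copy and toss a fair coin. On tails, output $P$ and set $R_j=\emptyset$. On heads, take a random probe $R_j$ of $A^P$ and a random probe $Q$ of $B^{P,R_j}$, and output $R_j\cup Q$.

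By induction, the probes of $B_j$ are independent in $B_j$, are cliques in $B_j^+$ and have size at most $jm$. A clique of $B_j$ lies either in a copy of $B_{j-1}$ or in $V(A^P)\cup P$ for some $P$. As $A$ is $K_{s-1}$-free and $P$ is independent, $B_j$ is $K_s$-free. Moreover, $B_j^+$ is obtained by gluing along the cliques $P$ and $R$, so
\[
\pi(B_j^+)\le\max\bigl\{\pi(A^+)+(j-1)m,\ \pi(B_{j-1}^+)+m\bigr\}\le\pi(H)+jm.
\]

Let $G=B_J$. Unwinding the recursion, its random probe is a disjoint union $R_J\cup\dots\cup R_1$. Each $R_j$ is empty with probability $1/2$ and is otherwise a random probe of a copy of $A$. Given $R_J,\dots,R_{j+1}$ and the copy of $B_j$ from which the rest of the output is taken, $(R_j,\dots,R_1)$ is generated by the above procedure in that copy. Fix an independent set $I$ of $G$, and say that $j$ is a \emph{hit} if $R_j\cap I\ne\emptyset$.

\begin{claim}\label{cl:hit}
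For every event $\mathcal E$ determined by $R_J,\dots,R_{j+1}$,
\[
\P(\mathcal E\text{ and $j$ is a hit})\le\P(\mathcal E\text{ and none of $1,\dots,j$ is a hit}).
\]
\end{claim}
\begin{proof}
Condition on $R_J,\dots,R_{j+1}$ and on the copy of $B_j$. Let $z$ be the probability that the random probe $P$ of its first copy is disjoint from $I$. Since $A^P$ is completely joined to $P$, the index $j$ can be a hit only if $P\cap I=\emptyset$ and the coin shows heads. This has probability $z/2$. With the same probability $P\cap I=\emptyset$ and the coin shows tails, and then none of $1,\dots,j$ is a hit.
\end{proof}

\begin{claim}\label{cl:count}
The expected number of hits is at most $3\sqrt J$.
\end{claim}
\begin{proof}
Call the difference between two consecutive hits a \emph{gap}. Fix $g\ge1$. For $1\le j\le J-g$, let $\mathcal E_j$ be the event that the smallest hit larger than $j$ exists and equals $j+g$. By Claim~\ref{cl:hit}, the expected number of gaps equal to $g$ is
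\[
\sum_j\P(\mathcal E_j\text{ and $j$ is a hit})\le\sum_j\P(\text{the smallest hit is }j+g)\le1.
\]
So the expected number of gaps of size at most $\sqrt J$ is at most $\sqrt J$. As the gaps sum to less than $J$, at most $\sqrt J$ of them are larger. The expected number of hits is thus at most $1+2\sqrt J$.
\end{proof}

Let $w(v)$ be the probability that $v$ lies in the random probe of $G$. Then $w(G)=Jm/2$. By \eqref{eq:probe} and Claim~\ref{cl:count}, we have $w(I)=\sum_j\E|R_j\cap I|\le6\sqrt J$. As $I$ was arbitrary, $\chi_f(G)\ge m\sqrt J/12$.
\end{proof}

\begin{cor}\label{cor:step}
Let $s\ge3$, let $0<c\le1/3456$ and let $\varphi\ge1$ be a non-decreasing function. Suppose that for every integer $x\ge1$ there is a $K_{s-1}$-free graph $H$ with $\pi(H)\le x$ and $\chi_f(H)\ge cx/\varphi(x)$. Then for every integer $x\ge1$ there is a $K_s$-free graph $G$ with $\pi(G)\le x$ and $\chi_f(G)\ge cx/\sqrt{\varphi(x)}$.
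\end{cor}
\begin{proof}
For $x=1$ take a single vertex. Otherwise let $y=\lfloor x/2\rfloor\ge x/3$ and $m=\max\{1,\lfloor cy/\varphi(y)\rfloor\}$, so that $\frac{cx}{6\varphi(x)}\le m\le y$. By assumption there is a $K_{s-1}$-free graph $H$ with $\pi(H)\le y$ and $\chi_f(H)\ge m$. Apply Lemma~\ref{lem:construction} with $J=\lfloor\frac{x}{2m}\rfloor\ge\frac x{4m}$. The resulting graph has $\pi(G)\le x$ and
\[
\chi_f(G)\ge\frac{\sqrt{xm}}{24}\ge x\sqrt{\frac{c}{3456\,\varphi(x)}}\ge\frac{cx}{\sqrt{\varphi(x)}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:tw}]
For Theorem~\ref{thm:tw}, let $\pi$ be treewidth. Start with a single vertex, which is $K_2$-free, and with $\varphi(x)=x$. Applying Corollary~\ref{cor:step} $s-2$ times gives the bound with $c=1/3456$.

For Theorem~\ref{thm:main}, let $\pi$ be the order of the largest clique minor. Kim \cite{Kim} proved that for all large $n$ there is a triangle-free graph $H$ on $n$ vertices with $\alpha(H)=O(\sqrt{n\log n})$. Its neighbourhoods are independent, so $e(H)=O(n^{3/2}\sqrt{\log n})$. Given a large $x$, take $n=\lfloor c'x^{4/3}/(\log x)^{1/3}\rfloor$ for a small constant $c'>0$. Then $e(H)<\binom{x+1}2$, so $\pi(H)\le x$, and $\chi_f(H)\ge n/\alpha(H)=\Omega((x/\log x)^{2/3})$. For bounded $x$ we use a single vertex.

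Hence there is an absolute constant $0<c\le1/3456$ such that, for every $x\ge1$, some triangle-free graph has $\pi\le x$ and $\chi_f\ge cx/\varphi(x)$, where $\varphi(x)=x^{1/3}(\log3x)^{2/3}$. Apply Corollary~\ref{cor:step} $s-3$ times and set $x=t-1$. We obtain a $K_s$-free graph $G$ with no $K_t$ minor and
\[
\chi_f(G)\ge\frac{cx}{\varphi(x)^{2^{3-s}}}\ge\frac{c\,x^{1-\eps_s}}{(\log3x)^{2/3}}\ge\frac{t^{1-\eps_s}}{\log t}
\]
for large $t$.
\end{proof}

\section{Concluding remarks}

Since our bounds are uniform in $s$, they show how large the cliques must be before the theorem of Reed and Seymour becomes tight up to a constant factor. If $s\le(1-\delta)\log_2\log_2t$ for a fixed $\delta>0$, then by Theorem~\ref{thm:main} all $K_s$-free graphs with no $K_t$ minor have $\chi_f(G)=o(t)$. If $s\ge\log_2\log_2t$, then Theorem~\ref{thm:tw} gives such graphs with $\chi_f(G)=\Omega(t)$.

By Corollary~\ref{cor:hall}, for every fixed $s\ge4$ the largest fractional chromatic number in this class exceeds the largest Hall ratio by a power of $t$. For $s=3$, Theorem~\ref{thm:reduction} and Kim's graphs show that the two differ by a factor of $O(\log t)$. We do not know whether this factor is needed, and more generally the correct power of $\log t$ in Theorem~\ref{thm:main} remains open.

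\end{document}
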